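\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\FF}{\mathfrak F}
\newcommand{\BB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}

\title[Planar Schr\"odinger--Newton equations with general nonlinearity]{Schr\"odinger--Newton equations in dimension two without structural conditions on the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Choquard equation with logarithmic kernel and periodic coefficients
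\[
-\Delta u+V(x)u=\frac1{2\pi}\Big(\log\frac1{|x|}\ast\big(cF(u)\big)\Big)c(x)f(u),\qquad x\in\R^2,
\]
where $f=F'$ may have critical exponential growth. For Lipschitz $V$ and $c\in C^{1,1}$ we obtain a nontrivial finite energy solution under conditions on the size of $f$ alone. We need no differentiability, monotonicity or Ambrosetti--Rabinowitz condition, no bound on $Ff'/f^2$, and no rate of vanishing at zero. For continuous coefficients one further condition at infinity suffices, and this result contains the existence theorem of Cassani and Tarsi. Compactness comes from the concavity of the energy along suitable deformations, applied to the component of the origin below the mountain pass level.
\end{abstract}

\maketitle

\section{Introduction}
\noindent We study the nonlocal equation
\begin{equation}\label{P}
-\Delta u+V(x)u=\frac1{2\pi}\Big(\log\frac1{|x|}\ast\big(cF(u)\big)\Big)c(x)f(u),\qquad x\in\R^2,
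\end{equation}
where $V$ and $c>0$ are periodic and $F(s)=\int_0^sf$. It belongs to the family of Choquard equations \cite{MV} and arises when the Newtonian potential $\phi$ is eliminated from the system
\[
-\Delta u+Vu=\phi\,cf(u),\qquad -\Delta\phi=cF(u).
\]
In the plane the kernel changes sign and is unbounded at infinity. The case $F(s)=s^2$ was treated by Stubbe \cite{Stubbe} and by Cingolani and Weth \cite{CW}. Cassani and Tarsi \cite[Theorem 1.2]{CT} reached the critical exponential growth. They found a nontrivial solution for continuous periodic $V>0$ and $c>0$, when $f\ge0$ is differentiable and
\begin{itemize}
\item[$(f_1)$] $f(s)\le Cs^pe^{4\pi s^2}$ for large $s$, and $f(s)\asymp s^{q-1}$ as $s\to0$ for some $q\ge2$;
\item[$(f_2)$] $0<\delta\le Ff'/f^2\le C$ on $(0,\infty)$;
\item[$(f_3)$] $(F/f)'(s)\to0$ as $s\to\infty$;
\item[$(f_4)$] $\lim_{s\to\infty}s^3f(s)F(s)e^{-8\pi s^2}\ge\beta>\mathcal V$, for an explicit constant $\mathcal V$.
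\end{itemize}
Bucur, Cassani and Tarsi \cite{BCT} extended this to the $N$-Laplacian. For constant coefficients, Cassani, Du and Liu \cite{CDL} relaxed the condition at zero to $f(s)=o(s)$. Both papers retain hypotheses of the form $(f_2)$ and $(f_3)$. These concern the shape of $f$ rather than its size. They make $F(u)/f(u)$ an admissible test function, which is how Palais--Smale sequences are bounded despite the sign of the kernel. For the positive Riesz kernels, with constant coefficients and subcritical growth, Battaglia and Van Schaftingen \cite{BV} showed that conditions of Berestycki--Lions type \cite{BL} suffice.

Our purpose is to solve \eqref{P} under conditions on the size of $f$ only. On the coefficients we assume:
\begin{itemize}
\item[$(V)$] $V$ and $c$ are continuous and $\Z^2$-periodic, $c>0$, and the lowest eigenvalue $\lambda_0$ of $-\Delta+V$ on $\R^2/\Z^2$ is positive.
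\end{itemize}
Let $\mathcal G_{y,R}$ be the Dirichlet Green function of $-\Delta+V$ in $B_R(y)$ with pole $y$, and set
\[
\mathcal H(y)=\sup_{R>0}\,\lim_{x\to y}\big(2\pi\mathcal G_{y,R}(x)+\log|x-y|\big),\qquad
b_*=\Big(\sqrt{8e\pi^3}\,\sup_yc(y)e^{2\mathcal H(y)}\Big)^{-1}.
\]
Let $\overline b$ and $\underline b$ be the upper and lower limits of $s^2F(s)e^{-4\pi s^2}$ as $s\to\infty$, and let $\alpha_0=\limsup_{s\to\infty}s^{-2}\log f(s)$. On the nonlinearity we assume:
\begin{itemize}
\item[$(F_1)$] $f:[0,\infty)\to[0,\infty)$ is continuous, $f(0)=0$, and $f(s)\to\infty$ as $s\to\infty$;
\item[$(F_2)$] either $\alpha_0=0$, or $\alpha_0=4\pi$ and $\overline b+\underline b>b_*$.
\end{itemize}
We put $f(s)=0$ for $s<0$. By a \emph{finite energy solution} we mean a distributional solution $u\in H^1(\R^2)$ with $u\ge0$ and $\int F(u)\log(2+|x|)\,dx<\infty$.

Some comments on these hypotheses are in order.
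\begin{itemize}
\item The number $\lambda_0$ is the bottom of the spectrum of $-\Delta+V$ in $L^2(\R^2)$, so $V$ may change sign.
\item Any $\alpha_0\in(0,\infty)$ reduces to $4\pi$ by rescaling $u$. The inequality in $(F_2)$ is of de Figueiredo--Miyagaki--Ruf type \cite{dFMR}. It holds as soon as $\overline b>b_*$, so $F$ need only be large along a sequence.
\item Admissible examples are $f(s)=\log(1+s)$ and $f(s)=(2+\sin s^3)s^\nu e^{4\pi s^2}$ with any $\nu>0$. Also, $f$ may vanish on intervals. It may equal $s$ on arbitrarily long intervals separated by high peaks, so that $\liminf_{s\to\infty}sf(s)/F(s)=0$.
\item In $(F_1)$ one cannot replace $f\to\infty$ by $\liminf_{s\to\infty}f>0$. Indeed, let $\ell=\max c\cdot\sup f$. The positive part of the kernel has integral $1/4$, so testing \eqref{P} with $u$ gives $\lambda_0\|u\|_2^2\le\frac14\ell^2\|u\|_2^2$. Thus $u=0$ if $\ell^2<4\lambda_0$.
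\end{itemize}

\begin{thm}\label{thmA}
Assume $(V)$, $(F_1)$ and $(F_2)$, and let $V$ be Lipschitz continuous and $c\in C^{1,1}$. Then \eqref{P} has a finite energy solution $u\not\equiv0$. It is of class $C^1$ and decays exponentially, and it is positive if $f(s)=O(s)$ as $s\to0$.
\end{thm}

The smoothness of the coefficients can be exchanged for a condition on $f$ at infinity.

\begin{thm}\label{thmB}
Assume $(V)$, $(F_1)$ and $(F_2)$, and suppose that $f$ is differentiable for large $s$ and satisfies $(f_3)$. Then the conclusion of Theorem \ref{thmA} holds.
\end{thm}

\begin{Rem}
Theorem \ref{thmB} contains \cite[Theorem 1.2]{CT}, see Remark \ref{compare}, and shows that $(f_2)$ is never needed. Theorem \ref{thmA} removes $(f_3)$ as well. We do not know whether $(f_3)$ can be removed when $V$ and $c$ are merely continuous. We do not claim that $b_*$ is optimal, or that our solution has least energy.
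\end{Rem}

\subsection*{Overview}
Without structure on $f$ we have no bound on arbitrary Palais--Smale sequences, and we use the geometry of the mountain pass instead. We approximate \eqref{P} on large tori, a familiar device for periodic problems \cite{Pankov}. By the principle of Ghoussoub and Preiss \cite{GP}, a critical point lies on the boundary of the \emph{valley}, by which we mean the component of the origin in the set where the energy is below the mountain pass level. The energy is nonnegative in the valley. Hence it cannot be very concave along any curve through a point of the valley, since one half of that curve would descend to negative values. Curves along which the density $cF(u)$ varies almost linearly turn this observation into estimates on the positive and negative parts of the nonlocal energy separately.

The second ingredient is an estimate for exact solutions which replaces the Ambrosetti--Rabinowitz condition. It is a nonlocal relative of the classical isoperimetric bound $8\pi\int F(u)\le(\int f(u))^2$ for Dirichlet solutions of $-\Delta u=f(u)\ge0$, see \cite{Bandle}. We prove it by Maz'ya's truncation method \cite{Mazya}.

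Section \ref{prelim} collects known facts, and Section \ref{level} estimates the mountain pass level. The approximate problems are set up in Section \ref{frame}. Sections \ref{valley} and \ref{sols} contain the two ingredients above, and Section \ref{final} completes the proof. The two theorems are proved together: \emph{case} (A) refers to the hypotheses of Theorem \ref{thmA}, and \emph{case} (B) to those of Theorem \ref{thmB}.

\section{Preliminaries}\label{prelim}
\noindent Let $\T_n=\R^2/n\Z^2$, where $n$ is always a large integer. We identify $\T_n$ with $[-n/2,n/2)^2$ and write $|x-y|$ for the distance on it. Constants are independent of $n$ unless stated otherwise. We denote by $\|\cdot\|$ the $H^1$ norm, and set
\[
Q(v,w)=\int\nabla v\cdot\nabla w+Vvw,\qquad Q(v)=Q(v,v).
\]
Let $\psi\in C^1$ be a positive periodic eigenfunction for $\lambda_0$. On $\R^2$ and on every $\T_n$,
\begin{equation}\label{gs}
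Q(v)=\int|\nabla v-v\nabla\log\psi|^2+\lambda_0\int v^2 ,
\end{equation}
so $C^{-1}\|v\|^2\le Q(v)\le C\|v\|^2$. Since $\|v\|_4\le C\|v\|$, we have
\begin{equation}\label{high}
\|v\|_{L^2(\{v>K\})}\le C\|v\|^2/K\qquad(K>0).
\end{equation}

We use the Trudinger--Moser inequality \cite{M}: if $B$ is a disc and $z\in H^1_0(B)$, then $e^{az^2}\in L^1(B)$ for all $a>0$, and
\begin{equation}\label{moser}
\int_Be^{4\pi z^2}\le C|B|\qquad\text{if }\|\nabla z\|_2\le1 .
\end{equation}
We also use the scale invariant Sobolev--Poincar\'e inequality: if $S$ is a square and $y\in W^{1,1}(S)$ vanishes on at least half of $S$, then
\begin{equation}\label{SP}
\int_Sy^2\le C\Big(\int_S|\nabla y|\Big)^2 .
\end{equation}
In particular, if $w\in H^1(\T_n)$ vanishes outside a set of measure at most $9$, then
\begin{equation}\label{poinc}
\|w\|_1+\|w\|\le C\|\nabla w\|_2 .
\end{equation}

\begin{lem}[{\cite[Lemma 2.3]{W}}]\label{deform}
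Let $X$ be a Banach space, $I\in C^1(X)$, $S\subset X$, $m\in\R$ and $\eps,\delta>0$. Suppose that $\|I'(v)\|\ge8\eps/\delta$ whenever $|I(v)-m|\le2\eps$ and $\operatorname{dist}(v,S)\le2\delta$. Then there is a continuous map $\eta:X\to X$ such that $\|\eta(v)-v\|\le\delta$ for all $v$, $\eta(v)=v$ if $|I(v)-m|>2\eps$, and $I(\eta(v))\le m-\eps$ if $v\in S$ and $I(v)\le m+\eps$.
\end{lem}

\section{The mountain pass level}\label{level}
\noindent Let $G(x)=\frac1{2\pi}\log\frac1{|x|}$. For bounded, compactly supported $v\in H^1(\R^2)$ the energy is
\[
I(v)=\frac12Q(v)-\frac12\iint G(x-y)\rho(x)\rho(y),\qquad\rho=cF(v).
\]
We test it with truncated Green functions, as is customary for Trudinger--Moser problems \cite{Flucher}.

\begin{lem}\label{path}
There is a continuous path $\gamma:[0,1]\to H^1(\R^2)$ of uniformly bounded functions supported in a fixed disc, such that $\gamma(0)=0$, $I(\gamma(1))<0$ and $\alpha_0\max I\circ\gamma<2\pi$.
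\end{lem}
\begin{proof}
Let $\alpha_0=0$, and take a smooth $w\ge0$, $w\not\equiv0$, supported in $B_{1/4}$. Then $I(tw)\le Ct^2-C^{-1}(\int F(tw))^2\to-\infty$ as $t\to\infty$, because $F(s)/s\to\infty$. A segment will do.

Let $\alpha_0=4\pi$. If $\overline b$ or $\underline b$ is infinite, replace it below by a large number. By $(F_2)$ we can choose $x_0$, $R$, $N>1$ and $A$ such that, with $\mathcal G=\mathcal G_{x_0,R}$ and $2\pi\mathcal G(x)=-\log|x-x_0|+H+o(1)$ at $x_0$,
\begin{equation}\label{A}
\frac1{8\pi e}<A<\pi^2c(x_0)^2e^{4H}\big(\overline b+(1-N^{-2})\underline b\big)^2 .
\end{equation}
Put $w_\Lambda=\min\{1,2\pi\mathcal G/\Lambda\}$. Testing the equation of $\mathcal G$ with $w_\Lambda$ gives $Q(w_\Lambda)=2\pi/\Lambda+O(e^{-\Lambda})$. Let $s\to\infty$ along a sequence realizing $\overline b$, and write $\Lambda=2\pi s^2-y$. Our path first joins $0$ to $sw_\Lambda$ with $y=-1$ along a segment, and then follows $sw_\Lambda$ as $y$ increases from $-1$ to $\log s$. All error terms below are uniform along the path.

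Split $\rho=\rho_1+\rho_2$ into its parts inside and outside $B_{1/4}(x_0)$, with masses $M_1,M_2$. Outside this disc the path is $O(1/s)$, so $M_2=o(1/s)$ because $f(0)=0$. The terms of $\iint G\rho\rho$ involving $\rho_2$ are at least $-C(M_1M_2+M_2^2)$, while $\iint G\rho_1\rho_1\ge G(\frac12)M_1^2$. Hence, for each $\eps\in(0,1)$,
\begin{equation}\label{inner}
\iint G\rho\rho\ge(1-\eps)\iint G\rho_1\rho_1-o(s^{-2}).
\end{equation}
On the segment this gives $I\le\frac12-\frac1{4\pi s^2}+o(s^{-2})<\frac12$.

On the second part let $r=e^{H-\Lambda}$. Then $sw_\Lambda=s$ on a disc of radius $(1-o(1))r$, and
\[
4\pi(sw_\Lambda)^2\ge4\pi s^2-4\log\frac{|x-x_0|}r-o(1)\qquad\text{for }r\le|x-x_0|\le Nr.
\]
Since $r^2e^{4\pi s^2}=e^{2H+2y}$, the mass of $\rho$ in $B_{Nr}(x_0)$ is at least
\[
\pi c(x_0)e^{2H+2y}s^{-2}\big(\overline b+(1-N^{-2})\underline b-o(1)\big).
\]
Between points of this disc $G\ge(1-o(1))s^2$. By \eqref{A} and \eqref{inner},
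\[
I(sw_\Lambda)\le\frac12+\frac1{2s^2}\Big(\frac y{2\pi}-Ae^{4y}+o(1)\Big).
\]
The maximum of $\frac y{2\pi}-Ae^{4y}$ is $-\frac1{8\pi}\log(8\pi eA)<0$, and at $y=\log s$ the right-hand side tends to $-\infty$. It remains to fix a large $s$.
\end{proof}

\begin{Rem}\label{compare}
The hypotheses of \cite{CT} imply those of Theorem \ref{thmB}. Clearly $V>0$ gives $\lambda_0>0$, and $(f_1)$, $(f_4)$ give $(F_1)$ and $\alpha_0=4\pi$. The constant $\mathcal V$ of \cite{CT} does not involve $c$, so $(f_4)$ presupposes a normalization, which we take to be $c(0)=1$. It satisfies $\mathcal V\ge\pi^{-3}\inf_{\varrho\le1/2}\varrho^{-4}e^{\varrho^2V_{1/2}}$, where $V_{1/2}=\max_{|x|\le1/2}V$. Comparison with the Green function of $-\Delta$ in $B_\varrho$ gives
\[
\mathcal H(0)\ge\log\varrho-V_{1/2}\int_0^\varrho t\log^2(\varrho/t)\,dt=\log\varrho-\tfrac14\varrho^2V_{1/2},
\]
so $\mathcal V\ge\pi^{-3}e^{-4\mathcal H(0)}$. Integrating $(f_4)$ yields $\underline b^2\ge\beta/8\pi$. Therefore $(\overline b+\underline b)^2>e^{-4\mathcal H(0)}/2\pi^4>b_*^2$.
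\end{Rem}

For the rest of the paper we fix $\bar m$ and $\alpha$ with
\begin{equation}\label{alpha}
\max I\circ\gamma<\bar m,\qquad\alpha_0<\alpha<2\pi/\bar m .
\end{equation}

\section{The functional framework}\label{frame}

\subsection{The approximate problems}
Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,\frac18]$ and $\chi=0$ on $[\frac14,\infty)$. On $\T_n$ define
\[
G_n(x)=\frac1{2\pi}\int_{|x|}^1\chi(t/n)\frac{dt}t=G^+(x)-G_n^-(x),\qquad G^+=\max\{G,0\}.
\]
This kernel is radially nonincreasing, equals $G$ on $B_{n/8}$, and satisfies
\begin{equation}\label{kernel}
-\Delta G_n\le\delta_0,\qquad|\nabla^jG_n|\le C|x|^{-j}\ \ (j=1,2),\qquad\log_+\frac{|x|}8\le2\pi G_n^-\le\log_+|x|,
\end{equation}
where $\delta_0$ is the Dirac mass at the origin.

Since $\alpha_0<\alpha$, there are points $s_n\ge n$ with $0<f(s_n)\le2\alpha s_nF(s_n)$; otherwise $\log F(s)\ge\alpha s^2-C$ for large $s$. Set $\widehat F_n=F$ on $(-\infty,s_n]$ and
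\[
\widehat F_n(s)=F(s_n)\Big(1+\frac{f(s_n)}{nF(s_n)}(s-s_n)\Big)^n\quad(s\ge s_n).
\]
Then let $F_n(s)=\widehat F_n(s-n^{-1/2})$ and $f_n=F_n'$. The function $f_n$ is continuous, nonnegative and of polynomial growth, it vanishes for $s\le n^{-1/2}$, and $f_n\to f$ locally uniformly. Using $(1+t/n)^n\le e^t$ and $2s_n(s-s_n)\le s^2-s_n^2$, we find, for every $\eps>0$,
\begin{equation}\label{Fn}
f_n+F_n\le Ce^{\alpha s^2},\qquad F_n\le\eps|s|+C_\eps s^2e^{\alpha s^2},\qquad\lim_{s\to\infty}\inf_nf_n(s)=\infty .
\end{equation}
Let $g_n=F_n/f_n$, which has slope $1/n$ for $s>s_n+1$. We shall refer to the property
\begin{equation}\label{geps}
g_n\text{ is Lipschitz, }\ |g_n'|\le\eps\ \text{ and }\ 0<g_n(s)\le\eps s\quad\text{on }[K/2,\infty).
\end{equation}
For $n>1/\eps$ it holds with some $K=K(\eps,n)$. In case (B), for each $\eps>0$ it holds for all large $n$ with $K=K(\eps)$ \emph{independent of $n$}. We denote by $\theta_K$ a smooth function with $\theta_K=0$ on $(-\infty,K]$, $\theta_K=1$ on $[2K,\infty)$ and $0\le\theta_K'\le2/K$.

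To each $v\in H^1(\T_n)$ we associate
\[
\rho=cF_n(v),\qquad M=\int\rho,\qquad\phi=G_n\ast\rho,\qquad P=G^+\ast\rho,
\]
\[
\FF_1=\frac12\iint G_n^-(x-y)\rho(x)\rho(y),\qquad\FF_2=\frac12\int P\rho .
\]
We write $\rho(E)=\int_E\rho$, and add a subscript $n$ when dealing with a sequence. With $\BB(\mu)=\frac12\iint G_n(x-y)\mu(x)\mu(y)$, the approximate energy is
\[
I_n(v)=\tfrac12Q(v)-\BB(\rho)=\tfrac12Q(v)+\FF_1-\FF_2 .
\]
It is of class $C^1$ on $H^1(\T_n)$ and invariant under $\Z^2$ translations.

\begin{lem}\label{basic}
Let $v\in H^1(\T_n)$.
\begin{enumerate}
\item[(a)] $\rho(B_r(x))^2\le C\FF_2/|\log r|$ for all $x$ and $r\le1/4$.
\item[(b)] If $M>0$, there is $x_0$ with $\int\log_+(|x-x_0|/8)\,\rho\le4\pi\FF_1/M$.
\item[(c)] $-\Delta\phi\le\rho$ and $|\{\phi>0\}|\le9$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), restrict the double integral $\FF_2$ to $B_r(x)\times B_r(x)$. For (b), average over $x_0$ with respect to $\rho/M$ and use \eqref{kernel}, which also gives $-\Delta\phi\le\rho$. If $|E|=\pi e$, then $\int_E\phi\le M\int_{B_{\sqrt e}}G=0$, because $G_n$ is radially nonincreasing. So $|\{\phi>0\}|<\pi e<9$.
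\end{proof}

The next lemma is a version of Lions' concentration alternative \cite{Lions}.

\begin{lem}\label{local}
\begin{enumerate}
\item[(a)] There is $\eps_1>0$ such that, whenever $t:=\|v\|_{H^1(B_3(x))}\le\eps_1$, we have $\|F_n(v)\|_{L^2(B_2(x))}\le\eps t+C_\eps t^2$ for every $\eps>0$.
\item[(b)] Let $\zeta$ be a smooth cut-off function, $K>0$, $p\ge1$ and $z_n=\zeta(v_n-K)_+$. If $\limsup\|\nabla z_n\|_2^2<4\pi/(p\alpha)$, then $f_n(v_n)$ and $F_n(v_n)$ are bounded in $L^p(\{\zeta=1\})$.
\item[(c)] Let $\|v_n\|\le C$. Along a subsequence there is a finite set $\Sigma$ such that $f_n(v_n)$ and $F_n(v_n)$ are bounded in $L^2_{loc}(\R^2\setminus\Sigma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{Fn}, H\"older's inequality, and \eqref{moser} applied to a cut-off of $v$. For (b), note that $(v_n)_+^2\le(1+\eps)z_n^2+C_{\eps,K}$ where $\zeta=1$, and use \eqref{moser}. For (c), let $\Sigma$ be the set of atoms of mass at least $\pi/\alpha$ of a weak limit of the measures $|\nabla v_n|^2dx$. Near any other point (b) applies with $p=2$, by \eqref{high}, if $\zeta$ has small support and $K$ is large.
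\end{proof}

\subsection{A critical point on the boundary of the valley}
The following bound uses the test function $F/f$ of \cite{CT} at large values only, together with a comparison of $\phi$ and $v$ in the spirit of \cite{Souplet}.

\begin{lem}\label{PS}
There is $\eps_0>0$, depending only on $V$, such that if \eqref{geps} holds with $\eps=\eps_0$ and some $K$, then
\[
\|v\|^2\le C_K\big(1+|I_n(v)|+\|I_n'(v)\|^2\big)\qquad\text{for all }v\in H^1(\T_n).
\]
\end{lem}
\begin{proof}
Let $\xi=\theta_Kg_n$, so that $|\xi'|\le5\eps_0$. For small $\eps_0<1$ we have $Q(v,\xi(v))\le\frac12Q(v)$. Now $I_n'(v)\xi(v)=Q(v,\xi(v))-\int\phi\,\theta_K(v)\rho$, and $0\le(1-\theta_K(v))\rho\le C_K$. Hence
\[
Q(v)=2I_n(v)+\int\phi\rho\le2I_n(v)+\tfrac12Q(v)+C\|I_n'(v)\|\|v\|+C_K\int\phi_+ .
\]
Let $w=(\phi-v_+)_+$. Where $w>0$ we have $\rho\le\phi\,cf_n(v)+C_K$, by \eqref{geps}. By Lemma \ref{basic}(c) and \eqref{poinc},
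\begin{align*}
\|\nabla w\|_2^2&\le\int\rho w+\|v\|\|\nabla w\|_2\le Q(v,w)-I_n'(v)w+C_K\|w\|_1+\|v\|\|\nabla w\|_2\\
&\le C_K\big(1+\|v\|+\|I_n'(v)\|\big)\|\nabla w\|_2 .
\end{align*}
Thus $\int\phi_+\le\|w\|_1+3\|v\|_2\le C_K(1+\|v\|+\|I_n'(v)\|)$, and the claim follows.
\end{proof}

In particular, for each fixed large $n$, Palais--Smale sequences of $I_n$ are bounded. They are then precompact, since $\T_n$ is compact and $f_n$ has polynomial growth.

Let $m_n$ be the infimum of $\max I_n$ over all continuous paths from $0$ to $\{I_n<0\}$. Summing Lemma \ref{local}(a) over lattice points gives $\FF_2\le C\|\rho\|_2^2\le\eps\|v\|^2+C_\eps\|v\|^4$ for $\|v\|\le\eps_1$. Moreover $I_n\circ\gamma\to I\circ\gamma$ uniformly. Hence, for some $\underline m>0$ and all large $n$,
\begin{equation}\label{mn}
\underline m\le m_n\le\bar m .
\end{equation}
The \emph{valley} $\A_n$ is the connected component of $0$ in $\{I_n<m_n\}$. It is open, path connected and invariant under $\Z^2$ translations. By the definition of $m_n$,
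\[
0\le I_n<m_n\ \text{ on }\A_n,\qquad I_n=m_n\ \text{ on }\partial\A_n .
\]

\begin{Prop}\label{crit}
The functional $I_n$ has a critical point $u_n\in\partial\A_n$.
\end{Prop}
\begin{proof}
This is an instance of \cite{GP}; we give the argument. Suppose the claim is false. By the Palais--Smale condition, Lemma \ref{deform} applies at the level $m_n$ with $S=\{\operatorname{dist}(\cdot,\partial\A_n)\le\delta\}$, for small $\delta$ and some $\eps<m_n/2$. Take a path from $0$ to $\{I_n<0\}$ on which $I_n\le m_n+\eps$. Its image under $\eta$ has the same endpoints, so it contains a point $\eta(v)\in\partial\A_n$. Then $v\in S$, whence $I_n(\eta(v))\le m_n-\eps$, a contradiction.
\end{proof}

Testing with $(u_n)_-$ shows that $u_n\ge0$. By elliptic regularity, $u_n,\phi_n\in W^{2,p}(\T_n)$ for all $p<\infty$, and
\begin{equation}\label{Pn}
-\Delta u_n+Vu_n=\phi_n\,cf_n(u_n),\qquad Q(u_n)=2m_n+\int\phi_n\rho_n .
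\end{equation}

\section{Estimates in the valley}\label{valley}
\noindent In this section we use no equation. Let $J=[\tau_-,\tau_+]$ with $\tau_-<0<\tau_+$.

\begin{lem}\label{escape}
Let $(v_\tau)_{\tau\in J}$ be a continuous curve with $v_0\in\A_n$. Suppose that $I_n(v_\tau)+\beta\tau^2$ is concave for some $\beta\ge0$. Then at least one endpoint $\tau$ of $J$ satisfies
\[
v_\tau\in\A_n,\qquad0\le I_n(v_\tau)<m_n-\beta\tau^2 .
\]
\end{lem}
\begin{proof}
A concave function lies below a supporting line at $0$. So $I_n(v_\tau)\le I_n(v_0)-\beta\tau^2$ on one of the intervals $[\tau_-,0]$, $[0,\tau_+]$, and that part of the curve stays in $\A_n$.
\end{proof}

\subsection{Deformations}
Let $v\in H^1(\T_n)$, $\eps>0$ and $\kappa\in(0,1]$. Let $h$ be a smooth function with $|h|\le1$ and $1+\tau h\ge\kappa$ for $\tau\in J$. We construct a curve through $v$ along which $\rho$ is multiplied approximately by $1+\tau h$.

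\emph{In case} (A) we deform the domain. Suppose we are given diffeomorphisms $\Phi_\tau$ of $\T_n$, smooth in $\tau$, with $\Phi_0=\mathrm{id}$ and
\[
\det D\Phi_\tau=1+\tau h,\qquad|\partial_\tau^jD\Phi_\tau|\le L\ \ (j=0,1,2),\qquad|\partial_\tau\Phi_\tau|+|\partial^2_\tau\Phi_\tau|\le\eps .
\]
Let $U'\subset U$ be sets such that every $\Phi_\tau$ is the identity outside $U$, and every $D\Phi_\tau$ is a scalar matrix outside $U'$. Put $\theta\equiv1$ and
\[
v_\tau=v\circ\Phi_\tau^{-1},\qquad\mathcal R=\eps\big(\|v\|^2+\FF_1+\FF_2\big)+\int_{U'}|\nabla v|^2+M\rho(U).
\]

\emph{In case} (B) we deform the values of $v$. Take $K=K(\eps)$ and $n$ large, so that \eqref{geps} holds. Put $\theta=\theta_K$, $\Phi_\tau=\mathrm{id}$ and
\[
v_\tau=v+g_n(v)\log\big(1+\tau h\theta(v)\big),\qquad\mathcal R=\eps\big((1+\|\nabla h\|_\infty)^2\|v\|^2+\FF_1+\FF_2\big),
\]
with $v_\tau=v$ where $v\le K$.

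In both cases $\tau\mapsto v_\tau$ is continuous in $H^1(\T_n)$, and $(1-\theta(v))\rho\le C_\eps$.

\begin{lem}\label{bend}
There is a constant $C$, depending only on $J,\kappa,L,V,c$, such that the following holds if $C\eps\le1$. The measure $cF_n(v_\tau)\,dx$ is the image under $\Phi_\tau$ of $w_\tau\rho\,dx$, where $|w_\tau-1-\tau h\theta(v)|\le C\eps$, and the function
\[
\tau\mapsto I_n(v_\tau)+\big(\BB(h\theta(v)\rho)-C\mathcal R\big)\tau^2
\]
is concave on $J$.
\end{lem}
\begin{proof}
The $C^{1,1}$ norms below refer to the variable $\tau$. We first show that $e_\tau:=w_\tau-1-\tau h\theta(v)$ has $C^{1,1}$ norm at most $C\eps$ at every point, and that $|\frac{d^2}{d\tau^2}Q(v_\tau)|\le C\mathcal R$.

In case (A) we have $w_\tau=(1+\tau h)\,c\circ\Phi_\tau/c$, and the bound on $e_\tau$ follows from $c\in C^{1,1}$. Next,
\[
\int|\nabla v_\tau|^2=\int|D\Phi_\tau^{-T}\nabla v|^2(1+\tau h).
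\]
The integrand does not depend on $\tau$ outside $U'$, and on $U'$ its second derivative is at most $C|\nabla v|^2$ in absolute value. Finally,
\[
\frac d{d\tau}\int Vv_\tau^2=-2\int(V\circ\Phi_\tau)\,v\,\partial_\tau\Phi_\tau\cdot(D\Phi_\tau^{-T}\nabla v)\,(1+\tau h).
\]
Since $V$ is Lipschitz, this is Lipschitz in $\tau$ with constant $C\eps\|v\|^2$.

In case (B) let $\ell=\log(1+\tau h\theta(v))$, which has bounded $C^{1,1}$ norm. On $\{v\le K\}$ take $w_\tau=1$. On $\{v>K\}$ we have $v_\tau\ge K/2$, and $(\log F_n)'=1/g_n$ gives
\[
w_\tau=\frac{F_n(v_\tau)}{F_n(v)}=e^{\Psi(\ell)},\qquad\Psi(\ell)=\int_0^\ell\frac{g_n(v)}{g_n(v+tg_n(v))}\,dt .
\]
By \eqref{geps}, $|\Psi'-1|+|\Psi''|\le C\eps$. As $w_\tau=(1+\tau h\theta(v))e^{\Psi(\ell)-\ell}$, the bound on $e_\tau$ follows. Also $|g_n'|+g_n\theta'\le5\eps$ and $g_n(s)\le\eps s$ for $s\ge K$. Hence
\[
\|\partial_\tau^j(v_\tau-v)\|\le C\eps(1+\|\nabla h\|_\infty)\|v\|\qquad(j=0,1,2),
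\]
which gives the bound for $Q(v_\tau)$.

In both cases the nonlocal energy of $v_\tau$ equals
\[
\BB(w_\tau\rho)+\frac12\iint k_\tau(x,y)\,(w_\tau\rho)(x)\,(w_\tau\rho)(y),\qquad k_\tau=G_n(\Phi_\tau x-\Phi_\tau y)-G_n(x-y).
\]
The second derivative of the first term is $2\BB(h\theta(v)\rho)+O(\eps(\FF_1+\FF_2))$. The second term occurs only in case (A). There $\Phi_\tau$ is uniformly bi-Lipschitz, and $\partial_\tau\Phi_\tau$, $\partial_\tau^2\Phi_\tau$ are uniformly Lipschitz. By \eqref{kernel}, $k_\tau$ has bounded $C^{1,1}$ norm, and it vanishes if $x,y\notin U$. So the second derivative of this term is $O(M\rho(U))$.
\end{proof}

\subsection{Two consequences}
Plane waves exclude a large cancellation between $\FF_1$ and $\FF_2$.

\begin{Prop}\label{nocancel}
For all large $n$ and all $v\in\overline{\A_n}$,
\[
\FF_1+\FF_2\le C\big(1+\|v\|^2+M^2\big).
\]
\end{Prop}
\begin{proof}
By continuity we may take $v\in\A_n$. Let $\eps>0$, fix an integer $\Lambda\ge1/\eps$, and consider the wave vectors $k=\frac{2\pi}n(j_1,j_2)$ with integers $\Lambda n\le j_i<2\Lambda n$. Let $h=\cos(k\cdot x+\vartheta)$ with $\vartheta\in\{0,\pi/2\}$, and $J=[-\frac12,\frac12]$. In case (A) take $U=U'=\T_n$ and
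\[
\Phi_\tau(x)=x+\tau|k|^{-2}k\sin(k\cdot x+\vartheta).
\]
The construction above applies with $\kappa=\frac12$ and $L=2$. With $\tilde\rho=\theta(v)\rho$, Lemmas \ref{escape} and \ref{bend} give
\[
\BB(h\tilde\rho)\le4\bar m+C\eps(\FF_1+\FF_2)+C_\eps(\|v\|^2+M^2),
\]
where $C$ does not depend on $\eps$.

Add the inequalities for the two values of $\vartheta$, and average over $k$. The left-hand side becomes $\frac12\iint(\Gamma G_n)(x-y)\tilde\rho(x)\tilde\rho(y)$, where $\Gamma(z)$ is the average of $\cos(k\cdot z)$. Clearly $|1-\Gamma(z)|\le C\Lambda|z|$, and summing the geometric series gives $|\Gamma(z)|\le1/|z|$. By \eqref{kernel}, $\Gamma G_n\ge G^+-C_\eps$. Moreover $\frac12\iint G^+\tilde\rho\tilde\rho\ge\FF_2-C_\eps M$, since $0\le\rho-\tilde\rho\le C_\eps$. Thus
\[
\FF_2\le C\eps(\FF_1+\FF_2)+C_\eps(1+\|v\|^2+M^2).
\]
As $I_n(v)\le\bar m$, we have $\FF_1\le\FF_2+\bar m$. It remains to fix $\eps$ small.
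\end{proof}

Local dilations exclude concentration of $\FF_2$. Here the condition $\alpha\bar m<2\pi$ enters.

\begin{Prop}\label{noconc}
Let $v_n\in\overline{\A_n}$ with $\|v_n\|+M_n\le C$. Then
\[
\lim_{r\to0}\limsup_{n\to\infty}\iint_{|x-y|<r}G^+(x-y)\rho_n(x)\rho_n(y)=0 .
\]
\end{Prop}
\begin{proof}
Suppose not. Along a subsequence there are $r_n\to0$ such that $P_n'=(G^+1_{B_{r_n}})\ast\rho_n$ satisfies $\int P_n'\rho_n\ge\delta>0$. By continuity we may assume that $v_n\in\A_n$. By Proposition \ref{nocancel}, $\FF_1+\FF_2$ is bounded along $v_n$.

\smallskip\noindent\textbf{Step 1: an atom.}
By Young's inequality, $\int_EP_n'\rho_n\le o(1)\|\rho_n\|^2_{L^2(E+B_{r_n})}$ for every set $E$. So the unit squares at whose centres Lemma \ref{local}(a) applies contribute $o(1)$ in total. The number of the other squares is bounded. After $\Z^2$ translations and along a subsequence, $\int_{[0,1]^2}P_n'\rho_n$ therefore stays away from zero. On the other hand $P_n'\rho_n\to0$ in $L^1_{loc}(\R^2\setminus\Sigma)$, by Lemma \ref{local}(c). We may assume that the measures $|\nabla v_n|^2dx$ and $P_n\rho_n\,dx$ converge weakly. The limit of the latter then has an atom, of mass $2\sigma>0$, at some point $x_0$. All discs below are centred at $x_0$.

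\smallskip\noindent\textbf{Step 2: shrinking the atom.}
Choose $\tau_+\ge1$ with $\sigma\tau_+^2>2\bar m$, and $\kappa\in(0,\frac12)$ with $8\kappa\sup_n\FF_2(v_n)\le\sigma/64$. Let $\tau_-=\kappa-1$. Fix a smooth function $a$ on $[0,\infty)$ with $a=1$ on $[0,1]$, $a=0$ on some $[R_0,\infty)$, and $-1/\tau_+\le ta'(t)\le0$. For small $r>0$ and $t=|x-x_0|/r$, put
\[
h=a(t)+\tfrac12ta'(t),\qquad U=B_{R_0r},\qquad U'=B_{R_0r}\setminus B_r .
\]
Then $-1/(2\tau_+)\le h\le1$, so $1+\tau h\ge\kappa$ on $J$. In case (A) take
\[
\Phi_\tau(x)=x_0+(x-x_0)\sqrt{1+\tau a(t)},
\]
which is admissible with $L$ independent of $r$ and $\eps=O(r)$. In case (B) take $\eps=r(1+\|\nabla h\|_\infty)^{-2}$.

The closed annuli $\overline{U'}$ shrink to $x_0$ without containing it. With Lemma \ref{basic}(a), this gives
\[
\lim_{r\to0}\limsup_{n\to\infty}\Big(\mathcal R+\int_{U'}P_n\rho_n\Big)=0 .
\]
Let $\rho_n'=\theta(v_n)\rho_n1_{B_r}$. Since $G_n=G^+$ between points of $U$,
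\[
\BB(h\theta(v_n)\rho_n)\ge\BB(\rho_n')-\int_{U'}P_n\rho_n .
\]
For fixed $r$, the function $\rho_n-\rho_n'$ is bounded in $L^1(\T_n)$ and in $L^\infty(B_r)$. So $G^+\ast\rho_n'\ge P_n-C_r$ on $B_{r/2}$, and for $r'<r/2$,
\[
2\BB(\rho_n')\ge\int_{B_{r'}}P_n\rho_n-C_r\Big(\rho_n(B_{r'})+\int_{B_{r'}}P_n\Big).
\]
The last bracket tends to zero as $r'\to0$, uniformly in $n$. Hence $\liminf\BB(\rho_n')\ge\sigma$.

For small $r$ and large $n$, Lemma \ref{bend} thus allows us to apply Lemma \ref{escape} with $\beta=\sigma/2$. The endpoint $\tau_+$ is excluded by its choice. Therefore $\tilde v_n=(v_n)_{\tau_-}$ satisfies
\begin{equation}\label{slack}
\tilde v_n\in\A_n,\qquad I_n(\tilde v_n)<m_n-\sigma/8 .
\end{equation}
We take $r$ so small that, in addition, $\kappa/2\le w_{\tau_-}\le2$ everywhere and $w_{\tau_-}\le2\kappa$ on $B_r\cap\{\theta(v_n)=1\}$.

\smallskip\noindent\textbf{Step 3: removing the atom.}
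The sequence $\tilde v_n$ is bounded in $H^1$. Let $\tilde\rho_n,\tilde P_n$ be associated with it. Take a cut-off function $0\le\zeta\le1$, supported in $B_{\sqrt\kappa\,r}$ and equal to $1$ near $x_0$. Let $z_n=\zeta(\tilde v_n-K')_+$, where $K'$ is large, and $K'\ge2K$ in case (B). Then
\begin{equation}\label{cost}
\liminf\|\nabla z_n\|_2^2\ge4\pi/\alpha>2\bar m .
\end{equation}
Otherwise, by Lemma \ref{local}(b), a subsequence of $\tilde\rho_n$ would be bounded in $L^p$ near $x_0$ for some $p>1$. The same would hold for $\rho_n$, since $w_{\tau_-}\ge\kappa/2$, and there would be no atom at $x_0$.

The preimage of $\{z_n>0\}$ under $\Phi_{\tau_-}$ lies in $B_r\cap\{\theta(v_n)=1\}$; in case (B) this is because $\tilde v_n\le v_n$ on $B_r$. Also $G^+(\Phi_{\tau_-}x-\Phi_{\tau_-}y)\le G^+(x-y)+C$ with $C$ independent of $r$. Hence
\[
\int_{\{z_n>0\}}\tilde P_n\tilde\rho_n\le8\kappa\FF_2(v_n)+CM_n\rho_n(B_r)\le\sigma/32,
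\]
if $r$ was chosen small enough. Consider the segment $\tilde v_n-tz_n$, $0\le t\le1$. As $F_n$ is nondecreasing, $\FF_1$ does not increase along it, and $\FF_2$ decreases by at most $\sigma/32$. By \eqref{high} and $\zeta\ge\zeta^2$,
\[
\|z_n\|_2\le C/K',\qquad\int\nabla\tilde v_n\cdot\nabla z_n\ge\|\nabla z_n\|_2^2-C_\zeta/K' .
\]
So $Q(\tilde v_n-tz_n)\le Q(\tilde v_n)-t\|\nabla z_n\|_2^2+C_\zeta/K'$. For large $K'$, \eqref{slack} now gives
\[
I_n(\tilde v_n-tz_n)<m_n-\tfrac t2\|\nabla z_n\|_2^2\qquad(0\le t\le1).
\]
The segment therefore lies in $\A_n$. By \eqref{cost} its endpoint has negative energy for large $n$, a contradiction.
\end{proof}

\section{Properties of the approximate solutions}\label{sols}
\noindent Let $u=u_n$ be given by Proposition \ref{crit}. We drop the subscript from $u_n,\rho_n,\phi_n,M_n$ where no confusion can arise, and set $D_\pm=\int\phi_\pm\rho$. Note that $M>0$, since $I_n(u)>0$ and $u$ solves \eqref{Pn}.

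\subsection{A substitute for the Ambrosetti--Rabinowitz condition}

\begin{lem}\label{flux}
Let $w\ge0$ be Lipschitz and vanish outside $\{\phi>0\}$, or outside $\{\phi<0\}$. Let $\xi:\R\to[0,1]$ be Lipschitz and nondecreasing. Then
\[
\int|\phi|f_n(u)\,w+\int\xi'(u)|\nabla u|^2w\le C\|u\|\,\|\nabla w\|_2 .
\]
\end{lem}
\begin{proof}
In the first case, testing \eqref{Pn} with $(1-\xi(u))w$ gives
\[
\int\phi\,cf_n(u)(1-\xi(u))w+\int\xi'(u)|\nabla u|^2w=\int(1-\xi(u))(\nabla u\cdot\nabla w+Vuw).
\]
The right-hand side is at most $C\|u\|\|\nabla w\|_2$ by \eqref{poinc}. Apply this to $\xi$ and to the zero function.

In the second case, testing with $\psi w$ gives
\[
\int|\phi|\,cf_n(u)\psi w+\lambda_0\int u\psi w=-\int(\psi\nabla u-u\nabla\psi)\cdot\nabla w\le C\|u\|\|\nabla w\|_2 .
\]
Then testing with $\xi(u)w$ gives $\int\xi'(u)|\nabla u|^2w\le\|\nabla u\|_2\|\nabla w\|_2+\|V\|_\infty\int uw$.
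\end{proof}

Fix a sign $\pm$. For $t>0$ let
\[
E_t=\{\pm\phi>t\},\qquad\eta_t=\min\{1,(\pm\phi-t)_+/t\}.
\]
Testing $-\Delta\phi\le\rho$ with $\eta_t$ for the upper sign, and with $1-\eta_t$ for the lower sign, we get $\|\nabla\eta_t\|_2^2\le M/t$. So Lemma \ref{flux} yields
\begin{equation}\label{feta}
\int f_n(u)\,\eta_t\le Ct^{-3/2}M^{1/2}\|u\| .
\end{equation}

\begin{lem}\label{iso}
Let $\T_n$ be partitioned into squares $S$, and let $\lambda,\omega\ge0$. Suppose that for every $S$ we have $|S\cap E_t\cap\{F_n(u)>\lambda\}|\le|S|/2$, and that there is a Lipschitz function $\zeta_S\ge0$ with $\zeta_S=1$ on $S$ and $\|\nabla(\eta_t\zeta_S)\|_2\le\omega$. Then
\[
\rho\big(E_{2t}\cap\{F_n(u)>4\lambda\}\big)\le C\big(\omega\,t^{-3/2}M^{1/2}\|u\|^2+\omega^2\rho(E_t)\big).
\]
\end{lem}
\begin{proof}
For $k\in\Z$ with $2^k\ge\lambda$, let $\xi_k=\min\{1,(2^{-k}F_n-1)_+\}$ and $Y_k=\{F_n(u)>2^k\}$. Apply \eqref{SP} to $\xi_k(u)\eta_t$ on $S$, then the Cauchy--Schwarz inequality, and then Lemma \ref{flux} with $w=\eta_t\zeta_S$:
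\begin{align*}
|S\cap E_{2t}\cap Y_{k+1}|&\le C\int_S\xi_k'(u)\eta_t\int_S\xi_k'(u)|\nabla u|^2\eta_t+C|S\cap E_t\cap Y_k|\int_S|\nabla\eta_t|^2\\
&\le C\omega\|u\|\int_S\xi_k'(u)\eta_t+C\omega^2|S\cap E_t\cap Y_k| .
\end{align*}
Multiply by $2^k$ and sum over $k$ and $S$. We have $\sum2^k\xi_k'\le f_n$ and $\sum2^k1_{Y_k}\le2F_n(u)$, while $\sum2^k1_{Y_{k+1}}\ge F_n(u)/4$ where $F_n(u)>4\lambda$. The claim follows from \eqref{feta}.
\end{proof}

\begin{cor}\label{tails}
For every $N>0$,
\begin{equation}\label{tail}
\int_{\{\pm\phi>2NM\}}|\phi|\rho\le\frac CN\big(\|u\|^2+D_\pm\big),
\end{equation}
where for the lower sign we assume $\|u\|^2\le n/2$. Consequently, for $N\ge N_0$,
\begin{equation}\label{D}
D_\pm\le4NM^2+\frac CN\|u\|^2 .
\end{equation}
\end{cor}
\begin{proof}
Use Lemma \ref{iso} with the single square $S=\T_n$, $\zeta_S=1$, $\lambda=0$ and $\omega^2=M/t$. For the upper sign the measure condition follows from Lemma \ref{basic}(c). For the lower sign it follows from $|\{F_n(u)>0\}|\le|\{u>n^{-1/2}\}|\le n\|u\|^2$. Since $t\rho(E_t)\le D_\pm$, we obtain
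\[
t\rho(E_{2t})\le\frac{CM}t\big(\|u\|^2+D_\pm\big).
\]
Summing over $t=2^jNM$, $j\ge0$, gives \eqref{tail}. The remaining part of $D_\pm$ is at most $2NM^2$, whence \eqref{D}.
\end{proof}

\subsection{Uniform bounds}

\begin{Prop}\label{bounded}
The quantities $\|u_n\|$, $M_n$, $\FF_1(u_n)$ and $\FF_2(u_n)$ are bounded.
\end{Prop}
\begin{proof}
By \eqref{Pn},
\begin{equation}\label{QD}
Q(u)+D_-=2m_n+D_+ .
\end{equation}
Together with \eqref{D} for the upper sign and Proposition \ref{nocancel}, this gives
\begin{equation}\label{M2}
\|u\|^2+D_++\FF_1+\FF_2\le C(1+M^2).
\end{equation}
It suffices to exclude that $M\to\infty$ along a subsequence. In that event, by Lemma \ref{basic}(a), (b) and after $\Z^2$ translations,
\begin{equation}\label{tight}
\rho(B_r(x))\le\frac{CM}{|\log r|^{1/2}}\quad(r\le\tfrac14),\qquad\rho(\T_n\setminus B_R)\le\frac{CM}{\log R}\quad(R\text{ large}).
\end{equation}

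In case (B), $\|u_n\|$ is bounded by Lemma \ref{PS}. Fix $R$ with $\rho(B_R)\ge M/2$. Cover the set $\Sigma$ of Lemma \ref{local}(c) by discs of radius $r$. Then $M/2\le C_r+CM|\log r|^{-1/2}$, which is absurd for small $r$. From now on we are in case (A).

\smallskip\noindent\textbf{Step 1: $D_+=o(M^2)$.}
Fix $\delta>0$, let $t=\delta M$, and take the upper sign. Partition $\T_n$ into squares $S$ of small side $r$, with $1/r$ an integer. Let $0\le\zeta_S\le1$ be a logarithmic cut-off, equal to $1$ on $S$ and supported in a disc of radius $\sqrt r$, with $\|\nabla\zeta_S\|_2^2\le C/|\log r|$. Test $-\Delta\phi\le\rho$ with $\phi_+$ and with $\eta_t\zeta_S^2$. This gives $\|\nabla\phi_+\|_2^2\le D_+$ and, by \eqref{M2} and \eqref{tight},
\[
t\|\zeta_S\nabla\eta_t\|_2^2\le\int\rho\zeta_S^2+2\|\nabla\phi_+\|_2\|\nabla\zeta_S\|_2\le CM|\log r|^{-1/2}.
\]
So $\|\nabla(\eta_t\zeta_S)\|_2\le\omega:=C_\delta|\log r|^{-1/4}$.

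By \eqref{feta} with $t/2$ in place of $t$, and by \eqref{M2}, we have $\int_{E_t}f_n(u)\le C_\delta$. In view of the last property in \eqref{Fn}, there is $K$ independent of $n$ such that $|E_t\cap\{u>K\}|\le r^2/2$. Thus Lemma \ref{iso} applies with $\lambda=\sup_nF_n(K)$. As $|E_{2t}|\le9$, it gives
\[
\rho(\{\phi>2\delta M\})\le C\lambda+C_\delta(\omega+\omega^2)M .
\]
Letting $n\to\infty$ and then $r\to0$, we see that $\rho(\{\phi>2\delta M\})=o(M)$. By \eqref{tail} and \eqref{M2},
\[
D_+\le2\delta M^2+2NM\cdot o(M)+CM^2/N
\]
for all $\delta,N>0$. This proves the claim. By \eqref{QD}, also $\|u\|^2+D_-=o(M^2)$.

\smallskip\noindent\textbf{Step 2: a Pohozaev identity.}
Let $X$ be a smooth vector field supported in $B_{2R}$, with $X(x)=x$ on $B_R$ and with Lipschitz constant independent of $R$. Test \eqref{Pn} with $X\cdot\nabla u$. After an integration by parts the left-hand side is bounded in absolute value by $C_R\|u\|^2$. The right-hand side equals
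\[
-\int\rho\,X\cdot\nabla\phi-\int\phi F_n(u)\operatorname{div}(cX).
\]
By Step 1, $\int\rho X\cdot\nabla\phi=o(M^2)$ for fixed $R$. On the other hand,
\[
-\int\rho X\cdot\nabla\phi=-\frac12\iint\nabla G_n(x-y)\cdot\big(X(x)-X(y)\big)\rho(x)\rho(y).
\]
The factor $-\nabla G_n(x-y)\cdot(X(x)-X(y))$ is bounded independently of $R$, and equals $1/2\pi$ on $B_R\times B_R$. By \eqref{tight} the right-hand side is at least $M^2/8\pi$ for large $R$, a contradiction.
\end{proof}

\begin{Prop}\label{nonvan}
We have $\liminf M_n>0$.
\end{Prop}
\begin{proof}
Suppose $M\to0$ along a subsequence. By Proposition \ref{bounded} and \eqref{D} for both signs, $D_\pm\to0$. So $Q(u)=2m_n+o(1)$. By \eqref{gs} and \eqref{high},
\[
\|\nabla(u-K)_+\|_2\le(2\bar m+o(1))^{1/2}+C/K,\qquad\|(u-K)_+\|_2\le C/K .
\]
Recall that $2\bar m<4\pi/\alpha$. For large $K$ and some $p>1$, Lemma \ref{local}(b) therefore applies to all translates of a fixed cut-off function. So $\rho$ and $f_n(u)$ are bounded in $L^p(B_1(x))$, uniformly in $x$ and $n$. Since $\|\rho\|_1\to0$, interpolation gives $\sup\phi_+\le\sup P\to0$. Summing over unit squares $S$, and using $|\{\phi>0\}|\le9$ on the set $\{u\le1\}$,
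\[
\int_{\{\phi>0\}}f_n(u)u\le C+\sum_S\|f_n(u)\|_{L^p(S)}\|u\|^2_{L^{2p'}(S)}\le C+C\|u\|^2\le C .
\]
Hence $Q(u)=\int\phi\,cf_n(u)u\le C\sup\phi_+\to0$, which contradicts \eqref{mn}.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{final}
\noindent By Propositions \ref{bounded} and \ref{nonvan} and Lemma \ref{basic}(b), after $\Z^2$ translations we have
\begin{equation}\label{logmom}
\|u_n\|\le C,\qquad M_n\ge\delta>0,\qquad\int_{\T_n}\log(2+|x|)\,\rho_n\le C .
\end{equation}
Along a subsequence, $u_n\to u$ weakly in $H^1_{loc}(\R^2)$ and almost everywhere, where $0\le u\in H^1(\R^2)$. Let $\rho=cF(u)$, and let $\Sigma$ be given by Lemma \ref{local}(c). Then $\rho_n\to\rho$ and $f_n(u_n)\to f(u)$ in $L^1_{loc}(\R^2\setminus\Sigma)$. By Lemma \ref{basic}(a) no mass concentrates on $\Sigma$, and by \eqref{logmom} none escapes to infinity. So $\rho_n\to\rho$ in $L^1(\R^2)$, and $u\not\equiv0$. Fatou's lemma gives $\int\log(2+|x|)\rho<\infty$.

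A vanishing amount of mass located very far away could still add a constant to the limit of $\phi_n$. To exclude this we show that
\begin{equation}\label{far}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{\{|x|>R\}}\log|x|\,\rho_n=0 .
\end{equation}
A fixed disc carries mass at least $\delta/2$. So, by \eqref{kernel}, $P_n-\phi_n=G_n^-\ast\rho_n\ge C^{-1}\log|x|$ for large $|x|$. It thus suffices to estimate $P_n$ and $|\phi_n|$ against $\rho_n$. Let $\mu_R=\sup_n\rho_n(\{|x|>R\})$, which tends to zero by \eqref{logmom}. For $r<1$ and $N>0$, using \eqref{tail} for both signs,
\begin{align*}
\int_{\{|x|>R\}}P_n\rho_n&\le\iint_{|x-y|<r}G^+(x-y)\rho_n(x)\rho_n(y)+C|\log r|\,\mu_R,\\
\int_{\{|x|>R\}}|\phi_n|\rho_n&\le\frac CN+CN\mu_R .
\end{align*}
Let $n\to\infty$, then $R\to\infty$, and finally $r\to0$ and $N\to\infty$. By Proposition \ref{noconc} we obtain \eqref{far}.

It follows that $\phi_n\to\phi:=G\ast\rho$ locally uniformly in $\R^2\setminus\Sigma$. Indeed, the local $L^2$ bound on $\rho_n$ controls the singularity of the kernel, \eqref{far} controls the region $|y|>R$, and the remaining part converges because $\rho_n\to\rho$ in $L^1$. Passing to the limit in \eqref{Pn}, we get
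\[
-\Delta u+Vu=\phi\,cf(u)\qquad\text{in }\R^2\setminus\Sigma .
\]
Since $u\in H^1(\R^2)$, both $F(u)$ and $f(u)$ lie in $L^p_{loc}$ for all $p<\infty$, and $\phi$ is continuous. Points have zero capacity, so the equation holds in $\R^2$. Thus $u$ is a nontrivial finite energy solution of \eqref{P}, and $u\in W^{2,p}_{loc}\subset C^1$ for $p>2$. If $f(s)=O(s)$ at zero, the strong maximum principle gives $u>0$.

Finally, $\rho\in L^2(\R^2)$, because the proof of Lemma \ref{local}(a) applies to $F(u)$ on all discs far from the origin. So $G^+\ast\rho$ is bounded and $\phi(x)\to-\infty$ as $|x|\to\infty$. Hence $(-\Delta+V)u\le0$ outside some disc $B$. For small $\nu>0$ the function $\bar u=C\psi e^{-\nu|x|}$ satisfies $(-\Delta+V)\bar u\ge0$ there, since $\lambda_0>0$. Choose $C$ so that $\bar u\ge u$ on $\overline B$. Testing with $(u-\bar u)_+$ gives $Q((u-\bar u)_+)\le0$, so $u\le\bar u$. This completes the proof. \qed

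\end{document}
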